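# The uniform Glivenko–Cantelli property under strong mixing: a proof without brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Zähle's theorem that uniformly strongly mixing laws with uniformly $\phi$-integrating marginals have the uniform weak Glivenko–Cantelli (UGC) property w.r.t. the Kolmogorov $\phi$-metric. The theorem is obtained at full strength: the mixing coefficients may decay arbitrarily slowly, the marginals may have atoms, and stationarity is not assumed. The key is a deterministic bound for the metric by integrals whose expectations can be estimated directly. It replaces the brackets, the extension of the probability space and the maximal inequality of the original proof, and it yields an explicit bound in $L^1$. The UGC property for the $\psi$-weak topology and the Hampel-type criterion for qualitative robustness are proved as well.

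## 1. Introduction

Let $X_1,X_2,\ldots$ be possibly dependent observations with common distribution $\mu$, and let $\widehat m_n:=\frac1n\sum_{i=1}^n\delta_{X_i}$. For a statistical functional $T$, qualitative robustness of the plug-in estimators $T(\widehat m_n)$ means, roughly, that their laws depend continuously on $\mu$, uniformly for large $n$. The notion goes back to Hampel [4] and Huber [5]. It holds as soon as $T$ is continuous w.r.t. a metric $d$ and $d(\widehat m_n,\mu)$ tends to zero in probability, uniformly over the laws admitted for $(X_i)$. The latter requirement is called the UGC property; see [6] for independent and [12] for dependent observations.

The main theorem of Zähle [12] (Theorem 3.1 there) establishes the UGC property under strong mixing for the weighted Kolmogorov metric $d_{(\phi)}(\mu,\nu)=\sup_y|F_\mu(y)-F_\nu(y)|\phi(y)$. Its proof first shows that a family of integrated weight functions is equicontinuous. From this it constructs partitions and $L^1$-brackets whose number does not depend on the law. It then passes to uniform random variables with unchanged mixing coefficients on an extended probability space. Finally, it treats each bracket by a uniform law of large numbers (LLN) derived from Rio's maximal inequality [7].

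We know of no other proof in this generality. Almost sure convergence w.r.t. $d_{(\phi)}$ is shown in [11] for a single law, under a joint condition on the tails and the mixing rate. The assumptions of [12] are localized in [13] in the setting of the weak and $\psi$-weak topologies. For $\phi\equiv1$ there is Rio's chaining bound [8, Proposition 7.1], but it contains a logarithmic factor in $n$ and so does not cover arbitrarily slow mixing. The unweighted result for strongly mixing sequences in [3] assumes a polynomial rate.

In this article we derive the theorem from one deterministic inequality. For all probability measures $\mu,\nu$ on $\mathbb R$ and all $K>0$, with $H:=F_\nu-F_\mu$,

$$
d_{(\phi)}(\mu,\nu)\le K\Big(3\int\big(H(x)^2+H(x-)^2\big)\,\mu(dx)\Big)^{1/3}+\int(\phi-K)^+\,d(\mu+\nu). \tag{1}
$$

For $\nu=\widehat m_n$, the expectation of the first integral is an integral of variances of relative frequencies, and these are controlled by the very definition of the mixing coefficients. The expectation of the second integral is $2\int(\phi-K)^+\,d\mu$. Nothing is discretized, so uniformity in the law needs no separate argument. The only tools are Tonelli's theorem and the inequalities of Jensen and Markov.

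Both ingredients of (1) have classical predecessors. Dominating the weighted tail of the empirical distribution function by a sample mean is familiar from the i.i.d. case; cf. Wellner [10]. For continuous distribution functions, bounds for the cube of the Kolmogorov distance by a Cramér–von Mises integral are known in minimum distance estimation, where they are commonly traced to Choi and Bulgren [2]. The left limit in (1) accounts for atoms. The contribution here is to combine these two devices so that they replace the whole bracketing argument. Both are proved below.

Section 2 recalls the setting and the Hampel-type theorem, and Section 3 states the results on the UGC property. The proofs are in Sections 4–6. The proof of the main theorem is contained entirely in Section 5. The Appendix provides a uniform LLN which is needed only for the $\psi$-weak topology.

## 2. Qualitative robustness and Hampel's criterion

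We use the framework of [12]. Given a measurable space $(E,\mathcal E)$, let $(X_i)$ be the coordinate process on $(\Omega,\mathcal F):=(E^{\mathbb N},\mathcal E^{\otimes\mathbb N})$. For a probability measure $\mathbb P$ on this space put $\mathbb P_i:=\mathbb P\circ X_i^{-1}$. Throughout, $\mathcal P$ is a nonempty class of such measures satisfying

**(a)** $\mathbb P_1=\mathbb P_2=\cdots$ for every $\mathbb P\in\mathcal P$.

Let $d$ be a metric on a set $\mathcal M$ of probability measures on $E$ which contains all empirical measures and all $\mathbb P_1$, $\mathbb P\in\mathcal P$. Let $T$ map $\mathcal M$ into a complete and separable metric space $(\mathbf T,d_{\mathbf T})$. Both $\widehat T_n:=T(\widehat m_n)$ and $d(\widehat m_n,\mathbb P_1)$ are assumed to be measurable. Laws on $\mathbf T$ are compared in the Prohorov metric

$$
d'_{\rm Proh}(\lambda,\lambda'):=\inf\{\varepsilon>0:\lambda[A]\le\lambda'[A^\varepsilon]+\varepsilon\text{ for all Borel sets }A\},
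$$

where $A^\varepsilon$ consists of the points at distance at most $\varepsilon$ from $A$.

**Definition 2.1 (Qualitative robustness).** The sequence $(\widehat T_n)$ is *qualitatively $\mathcal P$-marginally robust* at $\mathbb P\in\mathcal P$ if to each $\varepsilon>0$ there correspond $\delta>0$ and $n_0\in\mathbb N$ such that

$$
d'_{\rm Proh}(\mathbb P\circ\widehat T_n^{-1},\mathbb Q\circ\widehat T_n^{-1})\le\varepsilon
$$

whenever $n\ge n_0$, $\mathbb Q\in\mathcal P$ and $d(\mathbb P_1,\mathbb Q_1)\le\delta$.

**Definition 2.2 (UGC property).** The class $\mathcal P$ has the *UGC property* w.r.t. $d$ if

$$
\lim_{n\to\infty}\sup_{\mathbb P\in\mathcal P}\mathbb P[d(\widehat m_n,\mathbb P_1)\ge\delta]=0\qquad\text{for all }\delta>0.
$$

The two notions are linked by Theorem 2.4 of [12].

**Theorem 2.3 (Hampel-type theorem).** *If $\mathcal P$ has the UGC property w.r.t. $d$, then $(\widehat T_n)$ is qualitatively $\mathcal P$-marginally robust at every $\mathbb P\in\mathcal P$ for which $T$ is $(d,d_{\mathbf T})$-continuous at $\mathbb P_1$.*

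The proof is given in Section 4.

## 3. Examples for the UGC property

The strong mixing coefficients of $(X_i)$ under $\mathbb P$ are $\alpha_{\mathbb P}(0):=1/4$ and

$$
\alpha_{\mathbb P}(k):=\sup_{j\ge1}\ \sup_{\substack{A\in\sigma(X_1,\ldots,X_j)\\ B\in\sigma(X_{j+k},X_{j+k+1},\ldots)}}\big|\mathbb P[A\cap B]-\mathbb P[A]\mathbb P[B]\big|,\qquad k\ge1.
$$

For a measurable function $f:E\to[0,\infty)$ we consider the conditions

**(b)** $\lim_{K\to\infty}\sup_{\mathbb P\in\mathcal P}\int f\,\mathbb 1_{\{f\ge K\}}\,d\mathbb P_1=0$,

**(c)** $\lim_{k\to\infty}\sup_{\mathbb P\in\mathcal P}\alpha_{\mathbb P}(k)=0$.

They will enter only through the quantities

$$
r_f(K):=\sup_{\mathbb P\in\mathcal P}\int(f-K)^+\,d\mathbb P_1,\qquad a_n:=\frac2n\sum_{k=0}^{n-1}\sup_{\mathbb P\in\mathcal P}\alpha_{\mathbb P}(k).
$$

Condition (b) gives $r_f(K)\to0$ as $K\to\infty$, because $(f-K)^+\le f\mathbb 1_{\{f\ge K\}}$. Condition (c) gives $a_n\to0$, because Cesàro means of a null sequence tend to zero.

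### 3.1. Strong mixing, and the weighted Kolmogorov metric

Let $E=\mathbb R$, and write $F_\mu$ for the distribution function of $\mu$. Let $\phi:\mathbb R\to[1,\infty)$ be *u-shaped*, that is, continuous, nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. The *Kolmogorov $\phi$-metric* is

$$
d_{(\phi)}(\mu,\nu):=\sup_{y\in\mathbb R}|F_\mu(y)-F_\nu(y)|\,\phi(y),
$$

considered on the probability measures at finite distance from $\delta_0$. These include all $\mu$ with $\int\phi\,d\mu<\infty$. By right continuity the supremum may be restricted to rational $y$, so $d_{(\phi)}(\widehat m_n,\mathbb P_1)$ is measurable. For $\phi\equiv1$ we obtain the usual Kolmogorov metric $d_{(1)}$.

The following is Theorem 3.1 of [12], together with an explicit bound.

**Theorem 3.1 (UGC property w.r.t. $d_{(\phi)}$).** *Let $\phi$ be u-shaped and assume (a). Then, for all $n\in\mathbb N$ and $K>0$,*

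$$
\sup_{\mathbb P\in\mathcal P}\mathbb E_{\mathbb P}\big[d_{(\phi)}(\widehat m_n,\mathbb P_1)\big]\le K(6a_n)^{1/3}+2r_\phi(K). \tag{2}
$$

*If (b) with $f=\phi$ and (c) hold as well, then $\mathcal P$ has the UGC property w.r.t. $d_{(\phi)}$.*

The proof is given in Section 5. Condition (b) is automatic for $\phi\equiv1$, and the Lévy metric satisfies $d_{\text{Lévy}}\le d_{(1)}$. We therefore recover Corollary 3.7 of [12].

**Corollary 3.2 (UGC property w.r.t. $d_{\text{Lévy}}$).** *Under (a) and (c), the class $\mathcal P$ has the UGC property w.r.t. $d_{(1)}$ and w.r.t. $d_{\text{Lévy}}$.*

**Remark 3.3.** The proof also shows exactly what is required of the dependence structure. Let $v_n$ be the supremum of $\operatorname{Var}_{\mathbb P}(\widehat m_n[A])$ over all $\mathbb P\in\mathcal P$ and all half-lines $A=(-\infty,x]$ and $A=(-\infty,x)$. *Under (a) and (b) with $f=\phi$, the UGC property w.r.t. $d_{(\phi)}$ holds if and only if $v_n\to0$.*

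Indeed, Section 5 uses $a_n$ only as an upper bound for $v_n$, so (2) holds with $v_n$ in place of $a_n$. Conversely, $|\widehat m_n[A]-\mathbb P_1[A]|\le1\wedge d_{(\phi)}(\widehat m_n,\mathbb P_1)$ for every such half-line. Hence, for every $\delta>0$,

$$
v_n\le\delta^2+\sup_{\mathbb P\in\mathcal P}\mathbb P[d_{(\phi)}(\widehat m_n,\mathbb P_1)\ge\delta].
$$

### 3.2. Strong mixing, and metrics for the $\psi$-weak topology

Now let $E$ be a locally compact, second countable Hausdorff space with its Borel $\sigma$-field. Let $\psi:E\to[0,\infty)$ be continuous, with $\psi\ge1$ off a compact set. On the probability measures that integrate $\psi$, the $\psi$-weak topology is metrized in [12] by

$$
d_{\psi,\rm vag}(\mu,\nu):=\sum_{k=1}^\infty2^{-k}\Big(1\wedge\Big|\int f_k\,d(\mu-\nu)\Big|\Big)+\Big|\int\psi\,d(\mu-\nu)\Big|,
$$

where $(f_k)$ is a suitable sequence of continuous functions with compact support. We will use only that each $f_k$ is bounded and measurable. For $E=\mathbb R$ one may also take

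$$
d_{\psi,\text{Lévy}}(\mu,\nu):=d_{\text{Lévy}}(\mu,\nu)+\Big|\int\psi\,d(\mu-\nu)\Big|.
$$

The next statement comprises Theorem 3.9 and Corollary 3.11 of [12].

**Theorem 3.4 (UGC property for the $\psi$-weak topology).** *Assume (a), (b) with $f=\psi$, and (c). Then $\mathcal P$ has the UGC property w.r.t. $d_{\psi,\rm vag}$ and, if $E=\mathbb R$, w.r.t. $d_{\psi,\text{Lévy}}$.*

The proof is given in Section 6.

## 4. Proof of Theorem 2.3

We follow the classical argument of [5, 12], except that a direct check takes the place of Strassen's theorem.

Fix $\varepsilon>0$, and let $B$ be the closed ball of radius $\varepsilon/2$ around $T(\mathbb P_1)$. By continuity there is a $\delta>0$ such that $T(\nu)\in B$ whenever $d(\mathbb P_1,\nu)\le2\delta$. By the UGC property there is an $n_0$ such that $\mathbb Q[d(\widehat m_n,\mathbb Q_1)\ge\delta]\le\varepsilon$ for all $n\ge n_0$ and $\mathbb Q\in\mathcal P$.

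Let $n\ge n_0$, and let $\mathbb Q\in\mathcal P$ satisfy $d(\mathbb P_1,\mathbb Q_1)\le\delta$. By the triangle inequality, both $\lambda:=\mathbb P\circ\widehat T_n^{-1}$ and $\lambda':=\mathbb Q\circ\widehat T_n^{-1}$ give mass at least $1-\varepsilon$ to $B$. If a Borel set $A$ misses $B$, then $\lambda[A]\le\varepsilon$. If it meets $B$, then $B\subset A^\varepsilon$, and so $\lambda[A]\le1\le\lambda'[A^\varepsilon]+\varepsilon$. Thus $d'_{\rm Proh}(\lambda,\lambda')\le\varepsilon$. $\square$

## 5. Proof of Theorem 3.1

In Steps 1 and 2 we prove (1) for arbitrary probability measures $\mu,\nu$ on $\mathbb R$, with $H:=F_\nu-F_\mu$. In Step 3 we take expectations.

*Step 1.* We first remove the weight. Put $g:=(\phi-K)^+$, so that $\phi\le K+g$. Let $A_y:=(-\infty,y]$ for $y\le0$ and $A_y:=(y,\infty)$ for $y>0$. Then $|H(y)|=|\nu[A_y]-\mu[A_y]|$, and $g\ge g(y)$ on $A_y$ because $\phi$ is u-shaped. Hence

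$$
\phi(y)|H(y)|\le K|H(y)|+g(y)\,(\mu+\nu)[A_y]\le K|H(y)|+\int g\,d(\mu+\nu). \tag{3}
$$

*Step 2.* Next we bound $|H(y)|$ by an integral that does not depend on $y$. The quantile function $q(s):=\inf\{x:F_\mu(x)\ge s\}$, $s\in(0,1)$, satisfies

$$
q(s)\le y\iff s\le F_\mu(y).
$$

In particular, $F_\mu(q(s)-)\le s\le F_\mu(q(s))$, and $q$ maps Lebesgue measure on $(0,1)$ to $\mu$. Fix $y$ and put $b:=F_\nu(y)$.

- If $F_\mu(y)<s<b$, then $q(s)>y$. So $F_\nu(q(s)-)\ge b$, and $H(q(s)-)\ge b-s>0$.
- If $b<s<F_\mu(y)$, then $q(s)\le y$. So $F_\nu(q(s))\le b$, and $H(q(s))\le b-s<0$.

Thus $(b-s)^2\le H(q(s))^2+H(q(s)-)^2$ for all $s$ strictly between $b$ and $F_\mu(y)$. This interval has length $|H(y)|$, and integrating over it gives

$$
\frac{|H(y)|^3}{3}\le\int_0^1\big(H(q(s))^2+H(q(s)-)^2\big)\,ds=\int\big(H(x)^2+H(x-)^2\big)\,\mu(dx). \tag{4}
$$

Inserting (4) into (3) and taking the supremum over $y$ proves (1).

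*Step 3.* Let $\mathbb P\in\mathcal P$, and let $A$ be a measurable set. By the definition of $\alpha_{\mathbb P}$, the covariance of $\mathbb 1_A(X_i)$ and $\mathbb 1_A(X_j)$ is at most $\alpha_{\mathbb P}(|i-j|)$. In view of (a), this yields

$$
\mathbb E_{\mathbb P}\big[(\widehat m_n[A]-\mathbb P_1[A])^2\big]\le\frac1{n^2}\sum_{i,j=1}^n\alpha_{\mathbb P}(|i-j|)\le a_n. \tag{5}
$$

Now take $\mu:=\mathbb P_1$ and $\nu:=\widehat m_n$ in (1). By (5) with $A=(-\infty,x]$ and $A=(-\infty,x)$, both $H(x)^2$ and $H(x-)^2$ have expectation at most $a_n$. By Tonelli's theorem and Jensen's inequality, the first summand in (1) therefore has expectation at most $K(6a_n)^{1/3}$. By (a), the second summand has expectation $2\int g\,d\mathbb P_1\le2r_\phi(K)$. This proves (2).

Under (b) and (c), letting first $n\to\infty$ and then $K\to\infty$ shows that the left-hand side of (2) tends to zero. The UGC property follows by Markov's inequality. $\square$

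## 6. Proof of Theorem 3.4

We apply Lemma A.1 below to $\psi$ with an arbitrary level $K>0$, and to the nonnegative function $f_k+\|f_k\|_\infty$ with level $2\|f_k\|_\infty$. In the second case the remainder term vanishes. Since $\mathbb E[1\wedge Z]\le1\wedge\mathbb E[Z]$ for $Z\ge0$, we obtain

$$
\sup_{\mathbb P\in\mathcal P}\mathbb E_{\mathbb P}\big[d_{\psi,\rm vag}(\widehat m_n,\mathbb P_1)\big]\le\sum_{k=1}^\infty2^{-k}\big(1\wedge2\|f_k\|_\infty\sqrt{a_n}\big)+K\sqrt{a_n}+2r_\psi(K).
$$

The series tends to zero as $n\to\infty$ by dominated convergence. For $d_{\psi,\text{Lévy}}$ the same bound holds with the series replaced by $(6a_n)^{1/3}$, by $d_{\text{Lévy}}\le d_{(1)}$ and (2) with $\phi\equiv1$ at level $1$. In both cases, let first $n\to\infty$ and then $K\to\infty$, and apply Markov's inequality. $\square$

## Appendix: Uniform LLN in $L^1$ for strongly mixing random variables

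It is well known that truncation and a covariance bound give weak LLNs under strong mixing; see, for instance, [9, Lemma H.2], and [1] for related $L^1$ laws. The following form needs only (5), whose derivation is valid on any measurable space $E$.

**Lemma A.1.** *Assume (a). Let $f:E\to[0,\infty)$ be $\mathbb P_1$-integrable for every $\mathbb P\in\mathcal P$. Then, for all $n\in\mathbb N$ and $K\ge0$,*

$$
\sup_{\mathbb P\in\mathcal P}\mathbb E_{\mathbb P}\Big[\Big|\int f\,d(\widehat m_n-\mathbb P_1)\Big|\Big]\le K\sqrt{a_n}+2r_f(K).
$$

*Proof.* The identity $f=\int_0^K\mathbb 1_{\{f>t\}}\,dt+(f-K)^+$ gives

$$
\Big|\int f\,d(\widehat m_n-\mathbb P_1)\Big|\le\int_0^K\big|\widehat m_n[f>t]-\mathbb P_1[f>t]\big|\,dt+\int(f-K)^+\,d(\widehat m_n+\mathbb P_1).
$$

By (5) and Jensen's inequality, the first integrand has expectation at most $\sqrt{a_n}$. By (a), the last integral has expectation at most $2r_f(K)$. $\square$

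Taking $E=\mathbb R$ and applying the lemma to $f(x)=x^+$ and $f(x)=x^-$, one recovers the uniform weak LLN of [12, Corollary A.2], with convergence in $L^1$.
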